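\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Deformed Newton sums at special parameters]
{Deformed Macdonald-Ruijsenaars operators and deformed Newton sums at special parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All values of $q,t$ for which the quasi-invariants of the deformed Macdonald-Ruijsenaars operator are generated by the deformed Newton sums are determined, roots of unity included. For each of these values the ideal of relations is shown to be the limit of the span of the Macdonald polynomials lying outside the fat hook. The conjectures of Brookner, Corwin, Etingof and Sam and of Etingof and Rains on the exceptional parameters for the Cohen-Macaulay property are proved.
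\end{abstract}

\section{Introduction}

The subject of this paper is the dependence on the parameters in the theory of the deformed Macdonald-Ruijsenaars (MR) operator
\begin{equation}\label{defMR}
\mathcal M_{n,m,q,t}=\frac{1}{1-q}\sum_{i=1}^n A_i(T_{q,x_i}-1)+\frac{1}{1-t}\sum_{j=1}^m B_j(T_{t,y_j}-1).
\end{equation}
Here $n,m\ge1$,
$$
A_i=\prod_{k\ne i}\frac{x_i-tx_k}{x_i-x_k}\prod_{j=1}^m\frac{x_i-qy_j}{x_i-y_j},\qquad
B_j=\prod_{i=1}^n\frac{y_j-tx_i}{y_j-x_i}\prod_{l\ne j}\frac{y_j-qy_l}{y_j-y_l},
$$
and $T_{c,z}$ multiplies the variable $z$ by $c$. The operator acts on the algebra $\Lambda_{n,m,q,t}$ of {\it quasi-invariants}. These are the polynomials $f$, symmetric in the $x_i$ and in the $y_j$, such that
\begin{equation}\label{qinv}
T_{q,x_i}f=T_{t,y_j}f\quad\text{on the hyperplane } x_i=y_j
\end{equation}
for all $i,j$.

Sergeev and Veselov \cite{SV} proved that $\Lambda_{n,m,q,t}$ is generated by the deformed Newton sums, and that the relations between these sums are spanned by certain Macdonald polynomials. This realises (\ref{defMR}) as the restriction of the MR operator in infinitely many variables to a subvariety. Their theorem excludes the infinitely many curves $q^i=t^j$ with $i,j\ge0$, $(i,j)\neq(0,0)$. So does the later work \cite{HLNR} on the higher order operators. The reason is that the Macdonald polynomials have poles on these curves.

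We find the exact range in which the theorem holds. Call the pair $(q,t)\in(\C^*)^2$ {\it resonant} if
$$
q^i=t^j\quad\text{for some } 0\le i\le m,\ 0\le j\le n,\ (i,j)\ne(0,0),
$$
and {\it degenerate} if $q^it^j=1$ for some $(i,j)$ in the same range. Our main result (Theorem \ref{main}) is that the sums
\begin{equation}\label{pi}
\pi_r=(t^r-1)\sum_{i=1}^n x_i^r+(q^r-1)\sum_{j=1}^m y_j^r,\qquad r\ge1,
\end{equation}
{\it generate $\Lambda_{n,m,q,t}$ if and only if $(q,t)$ is not resonant and, in the case when $q$ and $t$ are both roots of unity, also not degenerate.} In the whole of this range the ideal of relations is the limit of the generic one (Theorem \ref{kernel}).

The answer agrees with predictions made in connection with the Cohen-Macaulay property. For the differential version of these algebras, introduced in \cite{SV1}, Brookner, Corwin, Etingof and Sam \cite{BCES} proved this property for all but finitely many values of the parameter. Their proof uses the results of Etingof, Gorsky and Losev \cite{EGL} on rational Cherednik algebras. They conjectured the exact list of exceptions \cite[Conjecture 4.8]{BCES} and checked it for $n+m\le5$. Etingof and Rains \cite{ER} proved the property for $(q,t)$ outside an unspecified countable union of curves and treated the case $n=m=1$. They conjectured the exceptional set in general \cite[Remark 3.4]{ER}. We prove both conjectures.

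Our method is to pass to the dual space, where (\ref{qinv}) becomes the equation $a(qz)b(z)=a(z)b(tz)$ on two power series, and to study its Koszul complex. Duality of this kind goes back to B.~Feigin and Stoyanovsky \cite{FS} and was applied to Macdonald polynomials in \cite{FJMM}. The dimension count in Proposition \ref{regular} is of the type familiar for jet schemes \cite{Mu}. The exact sequences in Lemma \ref{route} are in the spirit of the Rogers-Ramanujan recursions, see for example \cite{BGK}. When $q$ and $t$ are both roots of unity we also use Haiman's theory of the Hilbert scheme of points in the plane.

The paper is organised as follows. Section 2 collects the facts we need from \cite{SV}, and section 3 is devoted to the Koszul complex. The main results are stated in section 4 and proved there, apart from the case of two roots of unity, which occupies section 5. The Cohen-Macaulay property and the differential case are treated in section 6.

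\section{Macdonald polynomials and deformed Newton sums}

Let $\Lambda=\C[p_1,p_2,\dots]$ be the algebra of symmetric functions \cite{Ma}, and let
$$
\mathcal B=\C[x_1,\dots,x_n,y_1,\dots,y_m]^{S_n\times S_m}.
$$
The component of degree $d$ in these algebras and their subalgebras is marked by the superscript $d$. The sums (\ref{pi}) satisfy (\ref{qinv}), so we have a homomorphism
$$
\psi:\Lambda\to\Lambda_{n,m,q,t}\subset\mathcal B,\qquad \psi(p_r)=\pi_r.
$$
Its image is denoted by $\cN_{n,m,q,t}$. If $t$ is not a root of unity, then $\psi=\varphi\circ\theta$. Here $\theta$ is the automorphism $p_r\mapsto(t^r-1)p_r$ of $\Lambda$, and
$$
\varphi(p_r)=\sum_{i=1}^n x_i^r+\frac{1-q^r}{1-t^r}\sum_{j=1}^m y_j^r
$$
are the deformed Newton sums in the normalisation of \cite{SV}. The advantage of $\psi$ is that it is defined for all $q,t$.

As in \cite{SV}, $P_\lambda$ is the Macdonald polynomial which in the notation of \cite{Ma} has the parameters $q,t^{-1}$. These polynomials are the eigenfunctions of the MR operator $\mathcal M_{q,t}$ on $\Lambda$. The modified Macdonald polynomial $\widetilde H_\lambda$ (see \cite{H3}) has coefficients polynomial in $q,t$, and $\theta(\widetilde H_\lambda)$ is a non-zero multiple of $P_\lambda$ over $\C(q,t)$.

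The {\it fat hook} $H_{n,m}$ is the set of partitions $\lambda$ with $\lambda_{n+1}\le m$. We write $h_d$ for the number of its elements of weight $d$, and put $h_{n,m}(\tau)=\sum_d h_d\tau^d$.

\begin{thm}[{\cite[Theorems 5.4, 5.6, 5.8]{SV}}]\label{old}
Whenever both sides are defined, $\varphi\circ\mathcal M_{q,t}=\mathcal M_{n,m,q,t}\circ\varphi$. If $q^i\ne t^j$ for all non-negative $(i,j)\ne(0,0)$, then $\varphi$ maps $\Lambda$ onto $\Lambda_{n,m,q,t}$, and its kernel is spanned by the $P_\lambda$ with $\lambda\notin H_{n,m}$.
\end{thm}

In particular, over the field $\C(q,t)$ the kernel of $\psi$ is spanned by the $\widetilde H_\lambda$ with $\lambda\notin H_{n,m}$.

Let us call $(q,t)$ {\it admissible} if it is not resonant and, in the case when $q,t$ are both roots of unity, not degenerate. The necessity of this condition is elementary. The exchange of two strings in the proof below is the difference analogue of a construction in \cite[Proposition 4.7]{BCES}.

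\begin{proposition}\label{nec}
If $(q,t)$ is not admissible, then $\cN_{n,m,q,t}\ne\Lambda_{n,m,q,t}$.
\end{proposition}

\begin{proof}
Suppose first that $q^i=t^j$ is a resonance. Consider the point
$$
M(z,z')=(z,tz,\dots,t^{j-1}z,x_{j+1},\dots,x_n;\ z',qz',\dots,q^{i-1}z',y_{i+1},\dots,y_m).
$$
The two strings contribute $(t^{jr}-1)z^r+(q^{ir}-1)z'^{\,r}$ to $\pi_r$. This is symmetric in $z,z'$, so every element of $\cN_{n,m,q,t}$ takes equal values at $M(z,z')$ and $M(z',z)$.

On the other hand, put
$$
D=\prod_{k=1}^n\prod_{l=1}^m(x_k-qy_l)(y_l-tx_k).
$$
Then $D\mathcal B\subset\Lambda_{n,m,q,t}$, because both sides of (\ref{qinv}) vanish on $D\mathcal B$. For generic $z,z'$ and generic remaining coordinates, the two points lie in different $S_n\times S_m$-orbits and $D$ does not vanish at them. Hence some element of $D\mathcal B$ separates them.

Now let $q^N=t^N=1$, and let $q^it^j=1$ be a degeneracy. All the $\pi_r$ vanish at the point
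$$
(1,t,\dots,t^{j-1},0,\dots,0;\ t^j,qt^j,\dots,q^{i-1}t^j,0,\dots,0).
$$
The homogeneous quasi-invariant $\sum x_k^N+\sum y_l^N$ takes there the value $i+j\ne0$, so it is not in $\cN_{n,m,q,t}$.
\end{proof}

\section{Koszul complex and quasi-invariance conditions}

For $0\le s\le\min(n,m)$ let $C^s$ be the space of polynomials in
$$
x_1,\dots,x_{n-s},\qquad y_1,\dots,y_{m-s},\qquad z_1,\dots,z_s
$$
which are symmetric in $x$ and in $y$, skew-symmetric in $z$, and divisible by $z_1\cdots z_s$. Put $C^s=0$ for larger $s$. Define $\delta:C^s\to C^{s+1}$ by
\begin{equation}\label{delta}
\delta f=\sum_{l=1}^{s+1}(-1)^{l-1}\bigl[f(x,qz_l;\,y,z_l;\,\hat z_l)-f(x,z_l;\,y,tz_l;\,\hat z_l)\bigr],
\end{equation}
where $\hat z_l$ is the list $z_1,\dots,z_{s+1}$ without $z_l$. Then $C^0=\mathcal B$, and the kernel of $\delta$ on $C^0$ is $\Lambda_{n,m,q,t}$.

To describe the dual object, put $\alpha_i=q^i$ and $\beta_j=t^j$. Let $\cK$ be the free supercommutative algebra with even generators $a_i,b_j$ $(i,j\ge0)$ and odd generators $\xi_l$ $(l\ge1)$. Equip it with the Koszul differential
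\begin{equation}\label{F}
\partial\xi_l=F_l=\sum_{i+j=l}(\alpha_i-\beta_j)a_ib_j.
\end{equation}
For the series $a(z)=\sum a_iz^i$, $b(z)=\sum b_jz^j$, $\xi(z)=\sum\xi_lz^l$ this reads
\begin{equation}\label{series}
\partial\xi(z)=a(qz)b(z)-a(z)b(tz).
\end{equation}

The generators $a_l,b_l,\xi_l$ are given {\it weight} $l$ and {\it bidegrees} $(1,0)$, $(0,1)$, $(1,1)$ respectively. The differential preserves both gradings. The part of bidegree $(n,m)$ is denoted by $\cK^{n,m}$; it is finite-dimensional in each weight. We call a complex {\it acyclic} if its homology vanishes in positive degrees, and we put
$$
S=H_0(\cK)=\C[a,b]/(F_1,F_2,\dots).
$$

Define a homomorphism $\varepsilon:\C[a,b]\to\C[w_1,w_2,\dots]$ by
$$
\varepsilon(a(z))=\exp\sum_{r\ge1}\frac{t^r-1}{r}w_rz^r,\qquad
\varepsilon(b(z))=\exp\sum_{r\ge1}\frac{q^r-1}{r}w_rz^r.
$$
Both products in (\ref{series}) are sent to $\exp\sum(q^rt^r-1)w_rz^r/r$, so $\varepsilon$ factors through $S$.

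\begin{lemma}\label{dual}
$(C^\bullet,\delta)$ is the graded dual of the complex $\cK^{n,m}$. In particular, $\Lambda_{n,m,q,t}$ is dual to $S^{n,m}$. Moreover, $\cN_{n,m,q,t}=\Lambda_{n,m,q,t}$ if and only if $\varepsilon$ is injective on $S^{n,m}$.
\end{lemma}

\begin{proof}
To a linear functional $\ell$ on the part of $\cK^{n,m}$ of weight $d$ and homological degree $s$ assign the polynomial
$$
f_\ell=\ell\bigl(a(x_1)\cdots a(x_{n-s})\,b(y_1)\cdots b(y_{m-s})\,\xi(z_1)\cdots\xi(z_s)\bigr).
$$
The basis dual to the monomials goes to the products $m_\lambda(x)m_\mu(y)\det(z_i^{l_j})$ with $l_1>\dots>l_s\ge1$, where $m_\lambda$ are the monomial symmetric polynomials. These products form a basis of $C^s$. By (\ref{series}) we have $f_{\ell\circ\partial}=\delta f_\ell$, which proves the first two claims.

Next,
$$
\varepsilon\Bigl(\prod_{i=1}^n a(x_i)\prod_{j=1}^m b(y_j)\Bigr)=\exp\sum_{r\ge1}\frac{\pi_rw_r}{r}.
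$$
The coefficients of the monomials in $w$ on the right are non-zero multiples of the monomials in the $\pi_r$. Thus $\cN_{n,m,q,t}$ corresponds to the functionals which factor through $\varepsilon$, and the last claim follows.
\end{proof}

\begin{proposition}\label{regular}
If $q$ and $t$ are not both roots of unity, then $\cK$ is acyclic.
\end{proposition}

\begin{proof}
By symmetry we may assume that the $\alpha_i$ are pairwise distinct. In weights at most $N$ the complex $\cK$ coincides with the Koszul complex of
$$
F_1,\dots,F_N\in\C[a_0,\dots,a_N,b_0,\dots,b_N].
$$
So it is enough to show that the common zero set $V$ of these homogeneous polynomials has codimension at least $N$.

Stratify $\C^{2N+2}$ by the orders of vanishing $i,j\in\{0,\dots,N+1\}$ of $a(z)$ and $b(z)$ modulo $z^{N+1}$. The stratum $(i,j)$ has codimension $i+j$, so we may assume that $i+j<N$. If $V$ meets this stratum, then $\alpha_i=\beta_j$. Indeed, this is clear for $i=j=0$, and otherwise $F_{i+j}=(\alpha_i-\beta_j)a_ib_j$ on the stratum. For $1\le l\le N-i-j$ we then have on the stratum
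$$
F_{i+j+l}=(\alpha_{i+l}-\alpha_i)\,a_{i+l}b_j+\dots,
$$
where the omitted terms contain only the $a_{i'}$ with $i'<i+l$. As $b_j\ne0$, these equations determine $a_{i+1},\dots,a_{N-j}$ successively in terms of the other coordinates. Hence the part of $V$ in this stratum has codimension at least $(i+j)+(N-i-j)=N$.
\end{proof}

The next lemma is the source of the sharp bounds on $i$ and $j$. For a point $P=(i,j)\in\Z_{\ge0}^2$ let $\cK(P)$ be the Koszul complex with generators
$$
a_{i'}\ (i'\ge i),\qquad b_{j'}\ (j'\ge j),\qquad \xi_l\ (l\ge i+j).
$$
Its differential is (\ref{F}) with the missing variables set to zero. We say that $P$ is {\it $(n,m)$-free} if
$$
\alpha_{i'}\ne\beta_{j'}\quad\text{for all}\quad i\le i'<i+m,\quad j\le j'<j+n.
$$
An {\it $(n,m)$-route} from $P$ is an infinite sequence $P=P_0,P_1,\dots$ of $(n,m)$-free points in which every step $P_{e+1}-P_e$ is $(1,0)$ or $(0,1)$.

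\begin{lemma}\label{route}
Let $n,m\ge0$. If there is an $(n,m)$-route from $P$, then $\cK(P)^{n,m}$ is acyclic.
\end{lemma}

\begin{proof}
We use induction on $n+m$. If $n=0$ or $m=0$, no $\xi_l$ occurs and there is nothing to prove.

Let $n,m\ge1$ and let $(i,j)$ be an $(n,m)$-free point. In $\cK(i,j)$ we have $\partial\xi_{i+j}=c\,a_ib_j$ with $c\ne0$. Let $\cK'$ be the subalgebra generated by all the generators except $\xi_{i+j}$. Then
$$
I=a_i\cK'\oplus\xi_{i+j}\cK'
$$
is a subcomplex, and the quotient by it is $\cK'/a_i\cK'=\cK(i+1,j)$. The rule $a_if+\xi_{i+j}g\mapsto f \bmod b_j$ defines a surjective map of complexes
$$
I\to\cK'/b_j\cK'=\cK(i,j+1),
$$
which lowers the bidegree by $(1,0)$. Its kernel $a_ib_j\cK'\oplus\xi_{i+j}\cK'$ is the cone of an isomorphism, so the map is a quasi-isomorphism. This gives the first of the exact sequences
\begin{align*}
H_s(\cK(i,j+1))^{n-1,m}&\to H_s(\cK(i,j))^{n,m}\to H_s(\cK(i+1,j))^{n,m},\\
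H_s(\cK(i+1,j))^{n,m-1}&\to H_s(\cK(i,j))^{n,m}\to H_s(\cK(i,j+1))^{n,m}.
\end{align*}
The second is obtained by interchanging $a$ and $b$. In both sequences the right arrow preserves the weight.

Now let $P_0,P_1,\dots$ be an $(n,m)$-route. Each of its tails becomes an $(n-1,m)$-route after a shift by $(0,1)$, and an $(n,m-1)$-route after a shift by $(1,0)$. By induction, the left terms of both sequences vanish for $(i,j)=P_e$ and $s\ge1$. We obtain weight-preserving embeddings
$$
H_s(\cK(P_0))^{n,m}\subset H_s(\cK(P_1))^{n,m}\subset\cdots,\qquad s\ge1.
$$
Every monomial in $\cK(i,j)^{n,m}$ has weight at least $ni+mj$, and this bound tends to infinity along the route. Therefore $H_s(\cK(P_0))^{n,m}=0$.
\end{proof}

\begin{corollary}\label{inj}
Suppose that there is an $(n,m)$-route from $(1,0)$. Then $\cK^{n,m}$ is acyclic, and the multiplication $a_0:S^{n-1,m}\to S^{n,m}$ is injective.
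\end{corollary}

\begin{proof}
For $1\le n'\le n$ there is an exact sequence of complexes
$$
0\to\cK^{n'-1,m}\xrightarrow{\ a_0\ }\cK^{n',m}\to\cK(1,0)^{n',m}\to0.
$$
The last term is acyclic by Lemma \ref{route}, since an $(n,m)$-route is also an $(n',m)$-route. The complex $\cK^{0,m}$ is concentrated in degree zero. Both claims follow from the long exact sequence by induction on $n'$.
\end{proof}

\begin{thm}\label{res}
Suppose that $q,t$ are not both roots of unity, or that $(q,t)$ is admissible. Then the sequence
\begin{equation}\label{resol}
0\to\Lambda_{n,m,q,t}\to C^0\to C^1\to\dots\to C^{\min(n,m)}\to0
\end{equation}
is exact, and the Hilbert series of $\Lambda_{n,m,q,t}$ is $h_{n,m}(\tau)$.
\end{thm}

\begin{proof}
By Lemma \ref{dual}, exactness means that $\cK^{n,m}$ is acyclic. In the first case this is Proposition \ref{regular}. It remains to consider a pair which is neither resonant nor degenerate, and by Corollary \ref{inj} it suffices to construct an $(n,m)$-route from $(1,0)$.

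The point $(1,0)$ is free, because there is no resonance. Suppose that $(i,j)$ is free but neither $(i+1,j)$ nor $(i,j+1)$ is. Then
$$
q^{i+m}=t^{j'},\qquad q^{i'}=t^{j+n}
$$
for some $j\le j'<j+n$ and $i\le i'<i+m$. It follows that $q^{i+m-i'}t^{j+n-j'}=1$, which is a degeneracy. Thus one can always take a further step, and the route exists.

By exactness, $\dim\Lambda^d_{n,m,q,t}$ is the Euler characteristic of $C^\bullet$ in degree $d$. This number does not depend on $q,t$, and for generic parameters it equals $h_d$ by Theorem \ref{old}.
\end{proof}

\section{Restriction at special parameters}

We can now state the main result.

\begin{thm}\label{main}
Let $q,t\in\C^*$. The sums $\pi_r$ generate $\Lambda_{n,m,q,t}$ if and only if the pair $(q,t)$ is admissible.
\end{thm}

The condition is necessary by Proposition \ref{nec}. Here we prove that it is sufficient when $q,t$ are not both roots of unity. The remaining case is treated in section 5.

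\begin{proof}[Proof when $q,t$ are not both roots of unity]
The lattice of all $(i,j)\in\Z^2$ with $q^i=t^j$ has rank at most one. So its points in $\Z_{\ge0}^2$ are either the origin alone, or the non-negative multiples of one non-zero vector $(i_0,j_0)$. In the latter case $i_0>m$ or $j_0>n$, since there is no resonance. The problem is symmetric under the interchange of $(x,n,t)$ with $(y,m,q)$, so we may assume that
\begin{equation}\label{strip}
\alpha_i\ne\beta_j\quad\text{for all } 0\le i\le m,\ j\ge0,\ (i,j)\ne(0,0).
\end{equation}
In particular, $t$ is not a root of unity.

By (\ref{strip}) the vertical path $(1,0),(1,1),(1,2),\dots$ is an $(n',m)$-route for {\it every} $n'$. Hence, by Corollary \ref{inj}, multiplication by $a_0$ is injective on $\bigoplus_{n'}S^{n',m}$.

Let $f\in S^{n,m}$ and $\varepsilon(f)=0$. The relation $F_l=0$ expresses $(\alpha_0-\beta_l)a_0b_l$ as a linear combination of $b_0,\dots,b_{l-1}$ with coefficients in $\C[a]$. Since $\alpha_0\ne\beta_l$ for $l\ge1$, there are an integer $N$ and a homogeneous polynomial $G$ such that
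$$
a_0^Nf=b_0^m\,G(a_0,a_1,\dots)\quad\text{in } S.
$$
Applying $\varepsilon$, we get $G(1,\varepsilon(a_1),\varepsilon(a_2),\dots)=0$. But $\varepsilon(a_l)$ is a non-zero multiple of $w_l$ plus a polynomial in $w_1,\dots,w_{l-1}$. So the $\varepsilon(a_l)$ with $l\ge1$ are algebraically independent, and $G=0$. Thus $a_0^Nf=0$, and therefore $f=0$. It remains to apply Lemma \ref{dual}.
\end{proof}

To describe the ideal we let the parameters vary. Fix an admissible point $g=(q_0,t_0)$ of the torus $T=(\C^*)^2$ and a degree $d$. Let $\cO$ be the local ring of $T$ at $g$.

\begin{lemma}\label{family}
Regard $q,t$ as variables. The kernel $\cL$ of $\delta$ on $\mathcal B^d\otimes\cO$ is a free direct summand of rank $h_d$. It extends to a vector bundle on a Zariski neighbourhood of $g$, whose fibres are the spaces $\Lambda^d_{n,m,q,t}$.
\end{lemma}

\begin{proof}
The part of degree $d$ in $C^\bullet\otimes\cO$ is a bounded complex of free $\cO$-modules of finite rank. Such a complex is the direct sum of a contractible complex and a complex whose differentials vanish at $g$. By Theorem \ref{res}, the second summand is a free module of rank $h_d$ placed in degree zero. The decomposition extends to a neighbourhood of $g$.
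\end{proof}

\begin{thm}\label{kernel}
Let $g=(q_0,t_0)$ be admissible. Then the kernel of $\psi$ at $g$ consists of the values at $g$ of those linear combinations
$$
\sum_{\lambda\notin H_{n,m}}c_\lambda(q,t)\widetilde H_\lambda,\qquad c_\lambda\in\C(q,t),
$$
which are regular at $g$. If $t_0$ is not a root of unity, the same holds with $\varphi$ and $P_\lambda$ in place of $\psi$ and $\widetilde H_\lambda$.

If $g$ is resonant and $q_0,t_0$ are not both roots of unity, then in some degree the dimension of the kernel exceeds the number of partitions outside $H_{n,m}$.
\end{thm}

\begin{proof}
By Theorem \ref{main} and Nakayama's lemma, the map $\psi:\Lambda^d\otimes\cO\to\cL$ is surjective. Since $\cL$ is free, it splits. So its kernel $\mathcal J$ specialises onto the kernel of $\psi$ at $g$. Now $\mathcal J$ is the intersection of $\Lambda^d\otimes\cO$ with the kernel over $\C(q,t)$, and the latter is spanned by the $\widetilde H_\lambda$ with $\lambda\notin H_{n,m}$. If $t_0$ is not a root of unity, then $\theta$ is an automorphism of $\Lambda^d\otimes\cO$, which gives the statement for $\varphi$.

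In the resonant case $\cN_{n,m,q_0,t_0}$ is a proper subalgebra of $\Lambda_{n,m,q_0,t_0}$, and the latter has Hilbert series $h_{n,m}$ by Theorem \ref{res}.
\end{proof}

Together with the first part of Theorem \ref{old}, this gives the restriction theorem in its full range.

\begin{corollary}\label{restr}
Suppose that $t$ is not a root of unity. The map
$$
\Spec\Lambda_{n,m,q,t}\to\Spec\Lambda
$$
induced by $\varphi$ is a closed embedding if and only if
$$
q^i\ne t^j\quad\text{for all } 1\le i\le m,\ 0\le j\le n.
$$
In this case its ideal is given by Theorem \ref{kernel}, and the operator (\ref{defMR}) is the restriction of $\mathcal M_{q,t}$ to its image.
\end{corollary}

{\bf Remark.} In the variables $x_it^{i-1}$, $y_jq^{j-1}$ the shifted algebra $\Lambda^\natural_{n,m,q,t}$ of \cite[section 6]{SV} becomes $\Lambda_{n,m,q,t}$. The images of the shifted power sums become the deformed Newton sums, up to additive constants. So Corollary \ref{restr} also gives the exact condition for the surjectivity of the shifted homomorphism $\varphi^\natural$ in \cite[Theorem 6.2]{SV}.

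\section{Roots of unity and the Hilbert scheme}

When $q_0,t_0$ are both roots of unity, the argument above is not available, because (\ref{strip}) and its symmetric version both fail. We shall show instead that $\psi$ cannot fail to be surjective at an isolated point of $T$. Throughout this section $g=(q_0,t_0)$ is an admissible point of finite order, and $\cO$ is the local ring at $g$.

Let $T$ act on $\C[u,v]$ so that $u$ has weight $t$ and $v$ has weight $q$. Let $Z$ be the punctual Hilbert scheme of ideals of colength $d$ in $\C[u,v]$ supported at the origin. It is a projective variety. Its $T$-fixed points are the monomial ideals
$$
I_\lambda=\bigl(u^jv^i:\ i\ge\lambda_{j+1}\bigr),\qquad|\lambda|=d.
$$
For a $T$-variety $X$ let $K(X)$ be the Grothendieck group of equivariant coherent sheaves on $X$. It is a module over $\Z[q^{\pm1},t^{\pm1}]$, and the tensor products with $K(X)$ below are taken over this ring. We use three known results.

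\smallskip
(a) (Haiman \cite{H1,H2}; see \cite[section 5]{H3}.) There is an isomorphism between $K(Z)$ and the module of symmetric functions of degree $d$ over $\Z[q^{\pm1},t^{\pm1}]$, which sends the skyscraper sheaf at $I_\lambda$ to $\widetilde H_\lambda$. It is induced by the Bridgeland-King-Reid equivalence \cite{BKR}. This equivalence matches the complexes on the Hilbert scheme supported on $Z$ with the $S_d$-equivariant complexes on $\C^{2d}$ supported at the origin.

\smallskip
(b) (Thomason \cite{Th}.) For any $T$-variety $X$, the direct image maps
$$
K(X^g)\otimes\cO\to K(X)\otimes\cO,\qquad K(X^T)\otimes\C(q,t)\to K(X)\otimes\C(q,t)
$$
are isomorphisms.

\smallskip
(c) (Bia\l ynicki-Birula \cite{BB1,BB2}.) Let $X$ be a smooth projective $T$-variety, and let a one-parameter subgroup of $T$ have finitely many fixed points in $X$. Then the attracting set of each fixed point is $T$-isomorphic to a linear representation. These sets are the successive differences of a filtration of $X$ by closed subsets. For Hilbert schemes this decomposition was studied by Ellingsrud and Str\o mme \cite{ES}.

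\begin{proposition}\label{gens}
The image of $\psi:\Lambda^d\otimes\cO\to\mathcal B^d\otimes\cO$ is generated as an $\cO$-module by $h_d$ elements.
\end{proposition}

\begin{proof}
Let $Y\subset Z$ be the closed $T$-stable subset of ideals contained in $(u^{n+1},v^{m+1})$, and put $U=Z\setminus Y$. Note that
$$
I_\lambda\in Y\iff u^nv^m\notin I_\lambda\iff\lambda\notin H_{n,m}.
$$
By (a) we identify $\Lambda^d\otimes\cO$ with $K(Z)\otimes\cO$. By (b), the image of $K(Y)$ lies in the $\C(q,t)$-span of the $\widetilde H_\lambda$ with $\lambda\notin H_{n,m}$. Hence it is annihilated by $\psi$. The exact sequence
$$
K(Y)\to K(Z)\to K(U)\to0
$$
shows that $\psi$ factors through $K(U)\otimes\cO\cong K(U^g)\otimes\cO$. It is therefore enough to show that $K(U^g)$ is generated by $h_d$ elements.

Give $u,v$ positive integer degrees $A,B$ such that
\begin{equation}\label{slope}
\frac{m}{n+1}<\frac AB<\frac{m+1}{n}.
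\end{equation}
Choose them generic, so that the corresponding one-parameter subgroup has only the $T$-fixed points as its fixed points in $\mathrm{Hilb}^d(\mathbb P^2)$. For $I\in Z$ let $\ini(I)$ be the ideal spanned by the lowest degree forms of the elements of $I$. It is the limit of $I$ under this subgroup, taken in the direction which repels the points of the plane from the origin. In particular, it is one of the $I_\lambda$.

A subscheme of $\mathbb P^2$ with limit $I_\lambda$ must be supported at the origin. So the sets
$$
Z_\lambda=\{I\in Z^g:\ \ini(I)=I_\lambda\}
$$
are attracting sets in the smooth projective variety $\mathrm{Hilb}^d(\mathbb P^2)^g$, and (c) applies to them. We claim that
\begin{equation}\label{cells}
U^g=\bigsqcup_{\lambda\in H_{n,m},\ |\lambda|=d}Z_\lambda.
\end{equation}

If $I\in Y$, then $\ini(I)\in Y$, since $Y$ is closed and $T$-stable. Conversely, let $I\in U^g$. The image of $I$ in $\C[u,v]/(u^{n+1},v^{m+1})$ is a non-zero ideal, so it contains the socle element $u^nv^m$. Thus there is $f\in I$ with
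$$
f\equiv u^nv^m\mod(u^{n+1},v^{m+1}).
$$
Since $I$ is $g$-stable, we may take $f$ to be an eigenvector of $g$. Any other monomial $u^{n+j}v^{m+i}$ of $f$ then satisfies
$$
q_0^it_0^j=1,\qquad i\ge-m,\qquad j\ge-n,\qquad\max(i,j)\ge1.
$$
If $i\le0$, the absence of resonances forces $j\ge n+1$, and so
$$
jA+iB\ge(n+1)A-mB>0
$$
by (\ref{slope}). If $j\le0$, it forces $i\ge m+1$, and so
$$
jA+iB\ge(m+1)B-nA>0.
$$
If $i,j\ge1$, then $jA+iB>0$ trivially. Hence the lowest form of $f$ is $u^nv^m$, and $\ini(I)\notin Y$. This proves (\ref{cells}).

By (c) and homotopy invariance, each $K(Z_\lambda)$ is generated by one element. The right exact sequences associated with the filtration of $U^g$ now show that $K(U^g)$ is generated by $h_d$ elements.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Choose a neighbourhood of $g$ as in Lemma \ref{family} which contains no resonant points. On this neighbourhood $\psi$ is a map from the trivial bundle with fibre $\Lambda^d$ to the bundle $\cL$. By section 4 it is surjective at every point of infinite order. The set where it is not surjective is therefore closed and countable, hence finite.

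By Proposition \ref{gens}, the cokernel of $\psi:\Lambda^d\otimes\cO\to\cL\cong\cO^{h_d}$ is the cokernel of a {\it square} matrix over $\cO$. Its support is the zero set of the determinant. As $T$ is a surface, this set is either empty near $g$ or contains a curve through $g$. The second case has just been excluded, so $\psi$ is surjective at $g$ in degree $d$. Since $d$ was arbitrary, the theorem is proved.
\end{proof}

\section{Cohen-Macaulay property and the differential case}

The resolution (\ref{resol}) also computes the depth.

\begin{thm}\label{CM}
Suppose that $(q,t)$ is not degenerate. If $q,t$ are both roots of unity, suppose also that it is not resonant. Then $\Lambda_{n,m,q,t}$ is a free module of rank $\binom{n+m}{n}$ over the polynomial algebra $R=\C[\pi_1,\dots,\pi_{n+m}]$. In particular, it is Cohen-Macaulay.
\end{thm}

\begin{proof}
Let $\pi_r$ act on $C^s$ as multiplication by
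\begin{equation}\label{pis}
(t^r-1)\sum x_i^r+(q^r-1)\sum y_j^r+(q^rt^r-1)\sum z_l^r.
\end{equation}
Both substitutions in (\ref{delta}) turn this polynomial for $s$ into the one for $s+1$. So $\delta$ commutes with the action.

We check, as in \cite[Lemma 5.2]{SV}, that the polynomials (\ref{pis}) with $r\le n+m$ have no common zero except the origin. At a common zero the multisets $\{tx_i,qy_j,qtz_l\}$ and $\{x_i,y_j,z_l\}$ coincide. If they have non-zero elements, then comparing the products of these elements gives a degeneracy.

For $s=0$ it follows that $\pi_1,\dots,\pi_{n+m}$ are algebraically independent, and that $\mathcal B$ is a free $R$-module of rank $(n+m)!/n!\,m!$. In general, $C^s$ is free of rank one over the algebra of $S_{n-s}\times S_{m-s}\times S_s$-invariants. The latter is a polynomial algebra in $n+m-s$ variables, finite over $R$. Hence $C^s$ is a finite $R$-module of depth and dimension $n+m-s$.

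Let $E^s$ be the kernel of $\delta$ on $C^s$. By Theorem \ref{res} the sequences
$$
0\to E^s\to C^s\to E^{s+1}\to0
$$
are exact, so that
$$
\depth E^s\ge\min(\depth C^s,\ \depth E^{s+1}+1).
$$
Descending induction gives $\depth E^s\ge n+m-s$. Thus $E^0=\Lambda_{n,m,q,t}$ is free over $R$. It has the same rank as $\mathcal B$, because $C^1$ is a torsion module.
\end{proof}

The following statement is the one expected in \cite[Remark 3.4]{ER}. The algebra considered there turns into $\cN_{n,m,q,t}$ after replacing $q$ by $q^{-1}$ and rescaling the variables.

\begin{corollary}\label{corER}
Suppose that neither $q$ nor $t$ is a root of unity. Then $\cN_{n,m,q,t}$ is a finitely generated Cohen-Macaulay algebra with Hilbert series $h_{n,m}$ if and only if
$$
q^i\ne t^{\pm j}\quad\text{for all } 1\le i\le m,\ 1\le j\le n.
$$
\end{corollary}

\begin{proof}
The condition is sufficient by Theorems \ref{res}, \ref{main} and \ref{CM}. For a resonant pair the Hilbert series differs from $h_{n,m}$ by Theorem \ref{kernel}. For a degenerate pair the algebra is not finitely generated by \cite[Theorem 3.2(i)]{ER}.
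\end{proof}

We turn to the deformed Calogero-Moser limit $q=t^k$, $t\to1$, where $k\in\C^*$. Following \cite{SV1}, let $\Lambda_{n,m,k}\subset\mathcal B$ be defined by the conditions
$$
(k\partial_{x_i}-\partial_{y_j})f=0\quad\text{on the hyperplanes } x_i=y_j.
$$
Let $\cN_{n,m,k}\subset\Lambda_{n,m,k}$ be the subalgebra generated by the sums $\pi_r=\sum x_i^r+k\sum y_j^r$. Put
$$
\mathcal E=\{j/i:\ 1\le i\le m,\ 1\le j\le n\}.
$$

\begin{thm}\label{diff}
For every $k\in\C^*$ the Hilbert series of $\Lambda_{n,m,k}$ is $h_{n,m}$. The equality $\cN_{n,m,k}=\Lambda_{n,m,k}$ holds if and only if $k\notin\mathcal E$. If $-k\notin\mathcal E$, then $\Lambda_{n,m,k}$ is free of finite rank over $\C[\pi_1,\dots,\pi_{n+m}]$.
\end{thm}

\begin{proof}
Take $\alpha_i=ki$ and $\beta_j=j$ in (\ref{F}), so that
$$
\partial\xi(z)=z\bigl(ka'(z)b(z)-a(z)b'(z)\bigr).
$$
Replace the bracket in (\ref{delta}) by $z_l(k\partial_x-\partial_y)f$. Here the derivatives are taken in the last $x$ and the last $y$, and both of these variables are then set equal to $z_l$. Put
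$$
\varepsilon(a(z))=\exp\sum_{r\ge1}\frac{w_rz^r}{r},\qquad\varepsilon(b(z))=\varepsilon(a(z))^k.
$$
With these definitions the proof of Lemma \ref{dual} is unchanged. The proof of Proposition \ref{regular} used only that $\alpha_0=\beta_0$ and that the $\alpha_i$ are distinct. Lemma \ref{route} and Corollary \ref{inj} hold for arbitrary sequences with $\alpha_0=\beta_0$. So (\ref{resol}) is exact, and its Euler characteristic is the same as before. This proves the first claim.

The lattice $\{(i,j)\in\Z^2: ki=j\}$ has rank at most one. So if $k\notin\mathcal E$, we may assume (\ref{strip}) after possibly interchanging $(x,n)$ with $(y,m)$ and $k$ with $k^{-1}$. The proof given in section 4 then applies word for word. If $k=j/i\in\mathcal E$, repeat the first part of the proof of Proposition \ref{nec} with $D=\prod(x_e-y_l)^2$ and with the strings
$$
x_1=\dots=x_j=z,\qquad y_1=\dots=y_i=z'.
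$$
They contribute the symmetric expression $j(z^r+z'^{\,r})$ to $\pi_r$.

Finally, let $\pi_r$ act on $C^s$ as multiplication by
$$
\sum x_i^r+k\sum y_j^r+(1+k)\sum z_l^r.
$$
This action commutes with $\delta$ by the Leibniz rule. At a common zero of the first $n+m$ of these polynomials, group together the equal non-zero coordinates. By the Vandermonde determinant, the sum of the coefficients in each group vanishes. This sum has the form $j+ki$ with $0\le i\le m$, $0\le j\le n$, $(i,j)\ne(0,0)$. So for $-k\notin\mathcal E$ the only common zero is the origin, and the proof of Theorem \ref{CM} goes through.
\end{proof}

For $-k\in\mathcal E$ the algebra $\cN_{n,m,k}$ is not finitely generated \cite{SV1,BCES}. For the remaining values we obtain \cite[Conjecture 4.8]{BCES}.

\begin{corollary}\label{corBCES}
Let $k\in\C^*$ and $-k\notin\mathcal E$. The algebra $\cN_{n,m,k}$ fails to be Cohen-Macaulay if and only if $k=j/i$ with coprime $1\le i\le m$, $1\le j\le n$ and $\max(i,j)\ge3$.
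\end{corollary}

\begin{proof}
For $k\notin\mathcal E$ the algebra is Cohen-Macaulay by Theorem \ref{diff}; this was the open part of the conjecture. For the values of $k$ listed in the statement it is not Cohen-Macaulay by \cite[Proposition 4.7]{BCES}. The only other possible elements of $\mathcal E$ are $1$, $2$ and $1/2$. For these the algebra is Cohen-Macaulay by \cite[Proposition 3.11]{EGL}, see \cite[Remark 4.9]{BCES}.
\end{proof}

\section{Concluding remarks}

For resonant parameters we have proved that $\psi$ is not surjective. We have also shown, when $q,t$ are not both roots of unity, that its kernel is larger than the limit of the generic kernel. We have not computed this kernel. The cases studied in \cite{FJMM,KMSV} suggest that it is considerably more complicated than in the admissible range. For $q,t$ not roots of unity it is natural to ask whether the image consists of all the polynomials in $\mathcal B$ which are constant on the fibres of the map $(\pi_1,\pi_2,\dots)$.

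It would also be interesting to find an algebraic proof of Proposition \ref{gens}, and an analogue of the resolution (\ref{resol}) for the other generalised root systems of \cite{SV1}.

\end{document}
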